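\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Dom}{dom}
\DeclareMathOperator{\Halt}{Halt}
\DeclareMathOperator{\res}{res}
\newcommand{\rest}[2]{#1\!\!\restriction_{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\Large\textbf{\boldmath Chaitin $\Omega$ numbers and consecutive busy beaver numbers}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
Rad\'o [T.~Rad\'o, \emph{Bell System Tech.\ J.}, vol.~41, pp.~877--884, 1962] introduced the busy beaver functions. Among halting Turing machines with $n$ states and $m$ symbols, $S(n,m)$ is the longest running time and $\Sigma(n,m)$ is the largest number of nonblank symbols left on the tape. Aaronson conjectured that $S(n+1,2)>2^{S(n,2)}$ and $\Sigma(n+1,2)>S(n,2)$ for all large $n$. We prove both inequalities, in a stronger form, for alphabets as small as a power of $\log n$. There is an absolute constant $C$ such that, for every total recursive $f$,
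\[
\Sigma(n+1,m)>f(S(n,m))
\]
whenever $n$ is large and $(\log n)^C\le m\le n^{1/3}$. In this range we also determine how many bits of Chaitin's $\Omega$ the halting problem for these machines is worth, with relative error $O(1/n)$. The proof shows that almost every transition table can be read back by a small controller built into the same machine.
\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}: algorithmic information theory, Chaitin $\Omega$ number, halting problem, busy beaver, program-size complexity, random Turing machine
\end{quotation}

\section{Introduction}

Algorithmic information theory measures the information in a finite piece of the halting problem by comparing it with the halting probability $\Omega_V$ of an optimal computer $V$. The comparison starts from the following fact.

\begin{fact}[Chaitin \cite{C75}]\label{chaitin}
From the first $k$ bits of $\Omega_V$ one can compute the list of all halting inputs for $V$ of length at most $k$.\qed
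\end{fact}

Tadaki \cite{T09} settled the converse direction. For total recursive $f\colon\N\to\N$, this list yields the first $k-f(k)-O(1)$ bits of $\Omega_V$ for all $k$ exactly when $\sum_k2^{-f(k)}<\infty$. See \cite{BFL16} for further results of this kind.

These theorems rely on optimality, which guarantees that programs waste no information. The best-known finite halting problem comes with no such guarantee. It concerns Turing machines with $n$ states and $m$ symbols started on a blank tape, and amounts to finding the busy beaver number $S(n,m)$ \cite{R62,BB25}. Here even the relation between consecutive sizes is poorly understood. We consider three problems.

\begin{problem}\label{p1}
Does one more state suffice to exceed $2^{S(n,m)}$, or indeed any recursive function of $S(n,m)$?\qed
\end{problem}

\begin{problem}\label{p2}
How many bits of $\Omega_V$ does the halting problem for machines with $n$ states and $m$ symbols yield, and how many are needed to solve it?\qed
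\end{problem}

\begin{problem}\label{p3}
Given $S(n,m)$, how many bits of advice are needed to compute $S(n+1,m)$?\qed
\end{problem}

Problems~\ref{p1} and~\ref{p3} are posed for $m=2$ in Aaronson's survey \cite{A20}, where the latter is attributed to Chaitin. Conjectures 13 and 18 of the survey assert that $S(n+1,2)>2^{S(n,2)}$ for large $n$ and that $\Sigma(n+1,2)>S(n,2)$ for $n\ge4$. The closest published result is due to Ben-Amram and Petersen \cite{BP02}, whose method exceeds any recursive function of $S(n,2)$ with $O(n/\log n)$ additional states. Petersen \cite{P17} adapted the method to larger alphabets. For a single additional state, the published bounds known to us increase $S$ only by an additive constant.

Theorem~\ref{main1} answers Problem~\ref{p1} affirmatively for $(\log n)^C\le m\le n^{1/3}$. Thus, for each sufficiently large alphabet, both of Aaronson's inequalities hold for every $n$ from $m^3$ to $2^{m^{1/C}}$. In the same range, Theorem~\ref{main2} and Corollary~\ref{cor} answer Problem~\ref{p2} with
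\[
nm\log(2nm)-\log n!-O(m\log n)
\]
bits in both directions, and place the answer to Problem~\ref{p3} between $m\log m-O(m)$ and $O(m\log n)$. We do not settle the case of a fixed alphabet with $n\to\infty$. In particular, the conjectures for $m=2$ remain open.

The idea of storing data in a transition table and letting the machine extract it goes back to Chaitin \cite{C66} and to \cite{BP02}, and is now called introspection \cite{YA16}. Those constructions use specially arranged tables and lose at least a constant number of bits per entry. One state is worth only about $m\log(2nm)$ bits, so we cannot afford any such arrangement. We let the machine examine a \emph{uniformly random} table instead, by running it on prepared tapes. Identifying a typical automaton by experiments is a classical theme \cite{TB73}. The difficulty for Turing machines is that the table moves the head both ways and rereads its own output, and that a single experiment which loops destroys the whole computation.

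Section~\ref{prelim} fixes notation. Section~\ref{growth} reduces Theorem~\ref{main1} to two statements about random tables, and Section~\ref{omega} treats $\Omega_V$. The two statements are proved in Sections~\ref{termination} and~\ref{reconstruction}, using lemmas proved in the appendices.

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}

Logarithms are to base two. We identify natural numbers with binary strings, and write $\rest{\alpha}{k}$ for the first $k$ bits of a real $\alpha\in(0,1)$.

An \emph{$(n,m)$-machine} has $n$ states besides the halting state, the alphabet $A=\{0,\dots,m-1\}$ with blank $0$, and one tape, infinite in both directions. An \emph{entry} is a pair of a state and a symbol. Its \emph{instruction} consists of a symbol to write, a direction (left or right), and a next state, called the \emph{target}. Let $\Halt(n,m)$ be the list of $(n,m)$-machines that halt from the blank tape. Over this list, $S(n,m)$ is the maximum number of steps and $\Sigma(n,m)\le S(n,m)$ is the maximum number of nonblank symbols left. Given $n$ and $m$, each of $\Halt(n,m)$ and $S(n,m)$ is computable from the other. We put
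\[
I(n,m)=nm\log(2nm)-\log n!.
\]

A pair $(n,m)$ with $m\ge2$ is \emph{admissible} if $(\log n)^C\le m\le n^{1/3}$. The absolute constant $C$ is chosen as follows. Call a quantity \emph{small} if it is bounded by a power of $\log n$ whose exponent does not depend on $C$. Finitely many small quantities occur below, and we take $C$ so large that each is at most $m^{10^{-5}}$. In all proofs $n$ is sufficiently large.

\subsection{Algorithmic information theory}

A \emph{computer} is a partial recursive function on binary strings with prefix-free domain. It is \emph{optimal} if its shortest programs are at most a constant longer than those of any given computer. We fix an optimal computer $U$. The \emph{program-size complexity} $H(x)$ is the length of a shortest $p$ with $U(p)=x$, and $H(y\mid x)$ is the corresponding complexity when $x$ is given. Applying a partial recursive function increases $H$ by at most a constant, and $H(x)\le|x|+O(\log|x|)$. We also use the symmetry of information \cite{G74,C75}:
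\begin{equation}\label{sym}
H(x,y)=H(x)+H(y\mid x,H(x))+O(1).
\end{equation}
For an optimal computer $V$, the real $\Omega_V=\sum_{p\in\Dom V}2^{-|p|}$ satisfies $H(\rest{\Omega_V}{k})\ge k-O(1)$ \cite{C75}.

\section{The effect of one more state}\label{growth}

\begin{theorem}[main result I]\label{main1}
Let $f\colon\N\to\N$ be total recursive. For all admissible $(n,m)$ with $n$ sufficiently large,
\[
S(n+1,m)\ge\Sigma(n+1,m)>f(S(n,m)).
\]
\end{theorem}

Since $H(f(x))\le H(x)+O(1)$ and $m\to\infty$ with $n$, this follows from the next two theorems.

\begin{theorem}\label{upper}
For all $n,m\ge2$, we have $H(S(n,m))\le I(n,m)-m\log m+O(m+\log n)$.\qed
\end{theorem}

\begin{theorem}\label{lower}
There is $c\in\N$ such that, for all admissible $(n,m)$ and all $y\in\N$ with $H(y)\le I(n,m)-cm$, we have $\Sigma(n+1,m)>y$.\qed
\end{theorem}

The gap $m\log m$ comes from the names of the symbols. Renaming them does not change the running time of an $(n,m)$-machine. In our $(n+1,m)$-machines the extra state fixes these names, so that they carry information.

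\subsection{The proof of Theorem~\ref{upper}}

\begin{proof}
Suppose that $n_1$ non-halting states and $m_1$ symbols occur in the run of a halting machine. Injective renamings that fix the initial state and the blank give
\[
\frac{(n-1)!}{(n-n_1)!}\cdot\frac{(m-1)!}{(m-m_1)!}
\]
different runs of the same length. Each leaves at least $(n-n_1)+(m-m_1)$ entries unused, and each unused entry can be filled in $2m(n+1)$ ways. So every halting time is shared by at least $(n-1)!\,(m-1)!$ machines, and there are at most
\[
\frac{(2m(n+1))^{nm}}{(n-1)!\,(m-1)!}=2^{I(n,m)-m\log m+O(m+\log n)}
\]
halting times. They can be enumerated from $n$ and $m$. Describe $S(n,m)$ by $n$, $m$ and its position in the enumeration.
\end{proof}

\subsection{Devices and experiments}\label{devices}

From now on $(n,m)$ is admissible. Our machines have a set $Q$ of $N=n-c_0$ \emph{ordinary states}, \emph{control states} $1,\dots,c_0$, and one further state $z$. The absolute constant $c_0$ is fixed in Subsection~\ref{controller}. Choose $\beta\in Q$ and put
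\begin{gather*}
\lambda=\lceil\log n/\log m\rceil,\qquad \ell=20\lambda+2,\qquad \kappa=2000\lambda,\qquad W=3\kappa,\\
s=\lceil m^{0.9}\rceil,\qquad A_1=\{0,\dots,s-1\},\qquad a_0=(c_0+1)s,\qquad Z=2^n.
\end{gather*}
Note that $n\le m^\lambda\le n^2$, and that $\lambda,\ell,\kappa,W$ are small.

A \emph{port} is an entry $(j,a)$ with $j$ a control state and $a\ge a_0$. A \emph{table} assigns an instruction with target in $Q$ to each entry in $Q\times A$, and a right-moving such instruction to each port. The number of tables is
\begin{equation}\label{tables}
(2Nm)^{Nm}(Nm)^{c_0(m-a_0)}=2^{nm\log(2nm)-O(m)}.
\end{equation}
A \emph{run} of a table is a sequence of consecutive steps from any ordinary state on any tape. It is \emph{confined} if its steps are made at no more than $W$ cells. It \emph{meets} a set of entries if it uses one of them.

A \emph{device} is a table together with a set $X\subset Q\times A$ of \emph{exits} which contains $(\beta,0)$ and $(\beta,1)$. Let $F$ be the interval of cells $[-\ell-1,3\ell+6]$, so that $\#F\le96\lambda$. A \emph{background} assigns a symbol of $A_1$ to each cell of $[-Z,Z]\setminus F$. An \emph{experiment} consists of a port, symbols of $A_1$ for the negative cells of $F$, and symbols of $A$ for the positive cells of $F$. To perform it, we execute the port at cell $0$ and continue until an exit is met. The \emph{answer} is $1$ if this exit is $(\beta,0)$, and $0$ otherwise.

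A device is \emph{safe} for a background if every experiment meets an exit in fewer than $Z$ steps. Its \emph{outcome} is then the list of answers to all experiments.

\begin{theorem}\label{many}
For some background, the safe devices have at least $2^{I(n,m)-O(m)}$ different outcomes.
\end{theorem}

\begin{proof}
By Theorems~\ref{safe} and~\ref{decode} below and averaging, there is a background for which at least half of all tables extend to devices of the kind counted in Theorem~\ref{decode}. At most $N!\,n^{6m^{0.8}}\le n!\,2^{O(m)}$ of these devices share an outcome. Now use \eqref{tables}.
\end{proof}

\subsection{The proof of Theorem~\ref{lower}}\label{controller}

\begin{proof}
We turn each safe device into an $(n+1,m)$-machine which finds the outcome of that device. The ports and the entries in $(Q\times A)\setminus X$ keep their instructions. The entries $(j,a)$ with $j$ a control state and $a<a_0$ hold a program, the \emph{controller}. On a symbol $a$, the state $z$ writes $a+1\bmod m$ and moves left, entering control state $1$ if $a=0$ and control state $2$ otherwise.

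\emph{Handling arbitrary symbols.}
The controller keeps a \emph{workspace}, an interval of cells with marked ends holding symbols from $\{1,\dots,a_0-1\}$. To \emph{probe} the cell just right of the workspace, it saves its current state in the last cell of the workspace and moves right into $z$. One step later it is back. It now knows whether the probed cell held $0$, and that cell has been incremented.

Probing until $0$ is reported leaves $1$ in the cell, which can then be annexed to the workspace. This needs no counter, so it works even for a workspace of one cell. Counting the probes reveals the original symbol. Conversely, the controller can give up its last cell and, by probing, leave any desired symbol there. Hence it can carry out any computation, and can write any word over $A$ to its right, from right to left. All this takes a fixed number of states and working symbols.

\emph{Parameters.}
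The controller obtains a binary code of $(n,m,c_0)$ from $O(\log n)$ further symbols $\gamma_1,\gamma_2,\dots$, used in one cell at the left end of the workspace. On $\gamma_i$, a dedicated control state writes $\gamma_{i+1}$, moves right, and enters one of three control states according as the $i$th bit of the code is $0$, $1$ or absent. So the number $c_0$ of control states does not depend on $n$ or $m$.

By exhaustive search, the controller computes the first background with the largest number $\nu$ of outcomes of safe devices, and the ordered list of these outcomes. We assume that our device is safe for this background.

\emph{Starting an experiment.}
The controller uses a new stretch of tape to its right, whose cells we number from $-Z$. In $[-Z,Z]$ it writes the background and the experiment, with the symbol $a$ of the port $(j,a)$ in cell $0$. However, it writes $js+b$ in place of the symbol $b$ of cell $-1$. It fills $(Z,5Z]$ with blanks, and beyond them writes a delimited record of the previous answers in nonblank symbols.

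It then enters cell $-Z$ in another dedicated control state. This state moves right over symbols of $A_1$ without changing them. On $js+b$, where $1\le j\le c_0$ and $b\in A_1$, it writes $b$ and moves right into control state $j$. The experiment now runs, and stays inside $(-Z,Z)$.

\emph{Returning.}
Two working symbols $e_0,e_1$ are reserved for the exits. The exit $(\beta,0)$ writes $e_1$, all other exits write $e_0$, and each moves right into $z$. One step later, control state $1$ or $2$ reads the answer $e_i$. The controller starts a new workspace at this cell, obtains the parameters, and annexes cells until it has exactly $3Z$ of them. The right end of the workspace is now inside $(Z,5Z]$. It reads on to the first nonblank symbol, reads the record, appends the answer, and starts the next experiment.

\emph{Output.}
The machine begins in a control state with an empty record. After the last experiment it finds the position of its outcome in the list, counted from $0$, and regards it as a string of $\lfloor\log\nu\rfloor$ bits. It runs $U$ on all prefixes of this string in parallel. If it obtains $y$, it annexes $y+1$ more cells and halts, leaving more than $y$ nonblank symbols.

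Every string of $\lfloor\log\nu\rfloor$ bits arises from some safe device. So $\Sigma(n+1,m)>y$ whenever $H(y)\le\lfloor\log\nu\rfloor$, and Theorem~\ref{many} completes the proof. The finitely many pairs with $n$ not large enough are absorbed in $c$.
\end{proof}

\section{\boldmath The reductions between $\Omega_V$ and $\Halt(n,m)$}\label{omega}

The next theorem shows that $\Halt(n+1,m)$ yields more bits of $\Omega_V$ than are needed to compute $\Halt(n,m)$.

\begin{theorem}[main result II]\label{main2}
Let $V$ be an optimal computer. There is $c\in\N$ such that the following hold, uniformly in admissible $(n,m)$.
\begin{enumerate}
\item $\Halt(n,m)$ is computable from the first $\lfloor I(n,m)-m\log m+cm\rfloor$ bits of $\Omega_V$.
\item The first $\lfloor I(n,m)-cm\rfloor$ bits of $\Omega_V$ are computable from $\Halt(n+1,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part let $k$ be the stated number of bits.

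(i) By Fact~\ref{chaitin} we can find the largest output of $V$ on inputs of length at most $k$. By Theorem~\ref{upper} it is at least $S(n,m)$.

(ii) Fix an enumeration of $\Dom V$. Let $t$ be the first stage at which the partial sum for $\Omega_V$ reaches $0.(\rest{\Omega_V}{k})$. Then $H(t)\le k+O(\log n)$, so $t<S(n+1,m)$ by Theorem~\ref{lower}. Hence the partial sum at stage $S(n+1,m)$ has the same first $k$ bits as $\Omega_V$.
\end{proof}

\begin{corollary}\label{cor}
If $(n-1,m)$ and $(n,m)$ are admissible, then $H(S(n,m))=I(n,m)-O(m\log n)$ and
\[
m\log m-O(m)\le H(S(n+1,m)\mid S(n,m))\le O(m\log n).
\]
\end{corollary}

\begin{proof}
Let $x=S(n,m)$ and $y=S(n+1,m)$. Since $S\ge\Sigma$, Theorem~\ref{lower} gives $H(x)\ge I(n-1,m)-O(m)$ and $H(y)\ge I(n,m)-O(m)$. Theorem~\ref{upper} gives upper bounds for both, and consecutive values of $I(\cdot,m)$ differ by $O(m\log n)$. Finally, $x$ is computable from $(y,n,m)$, so \eqref{sym} gives $H(y\mid x)=H(y)-H(x)+O(\log n)$.
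\end{proof}

Since $H(\rest{\Omega_V}{k})=k+O(\log k)$, it follows that both numbers of bits in Theorem~\ref{main2} are optimal up to $O(m\log n)$.

\begin{remark}
For prefix-free programs in place of Turing machines, the bound for Problem~\ref{p3} in \cite{A20} is $O(\log n)$. When $n$ is given, $O(1)$ bits suffice. Let $T_n$ be the longest running time of a machine for $V$ on halting inputs of length at most $n$, and let $x_n=(T_n,n)$. Tadaki \cite{T09} proves $H(x_n)=n+O(1)$. Since $x_n$ is computable from $x_{n+1}$, \eqref{sym} gives $H(x_{n+1}\mid x_n,H(x_n))=O(1)$. As $x_n$ determines $H(x_n)$ up to a constant, $H(x_{n+1}\mid x_n)=O(1)$.\qed
\end{remark}

\section{Termination of the experiments}\label{termination}

Probabilities now refer to a uniformly random table and an independent uniformly random background.

\begin{theorem}\label{safe}
There is a small $D$ such that, with probability $1-o(1)$, the table extends to a safe device in which
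\begin{equation}\label{exits}
\#X\le2m^{0.8}\quad\text{and every confined run of $D$ steps meets $X$.}
\end{equation}
\end{theorem}

We need two lemmas on short runs. They are proved in Appendix~\ref{appA}.

\begin{lemma}\label{confined}
There is a small $D$ such that, with probability $1-o(1)$, some set $X_1$ of entries of small size is met by every confined run of $D$ steps.\qed
\end{lemma}

\begin{lemma}\label{preimage}
There is a small $B$ such that, with probability $1-o(1)$, the following holds. For every tape, head position and $q\in Q$, at most $B$ starting states lead to $q$ within $D$ steps.\qed
\end{lemma}

\subsection{The proof of Theorem~\ref{safe}}

\begin{proof}
Let $X_0$ consist of $\lceil m^{0.8}\rceil$ independent uniform elements of $Q\times A$, and let
\[
X=X_0\cup X_1\cup\{(\beta,0),(\beta,1)\}.
\]
Then \eqref{exits} holds. After its first step, an experiment is at cell $1$ in an ordinary state. Fix this state and the contents of $F$, for which there are at most $n^{200}$ choices, and follow the run, ignoring exits.

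A step is \emph{fresh} if its entry has not been used earlier in the run, and \emph{old} otherwise. We may suppose that each fresh step draws an independent uniform instruction. Put $\rho=m^{-1/2}$ and $T=\lceil Nm^{0.2}\log^2n\rceil$. Stop after the first step $\theta$ at which one of the following holds:
\begin{itemize}
\item[(a)] $T$ fresh steps have been made;
\item[(b)] the last $D$ steps form a confined run;
\item[(c)] the last $D$ steps are old;
\item[(d)] more than $\rho s$ steps have been made in one state, or more than $\rho N$ steps have read one symbol.
\end{itemize}
Then $\theta\le TD$, and ``step'' will mean one of the first $\theta$ steps. In case (a) the run misses $X_0$ with probability at most $e^{-\log^2n}$. In case (b) it meets $X_1$. So it suffices to bound by $n^{-300}$ the probability that the table has the property of Lemma~\ref{preimage} and neither (a) nor (b) holds at $\theta$.

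\medskip\noindent\emph{Part 1: case \textup{(d)} is unlikely.}
Fix $q\in Q$. Assign each step except the first to the last fresh step strictly before it. At most $D$ steps are assigned to a fresh step.

Consider a fresh step in state $q'$. Condition on the background, the earlier draws, and the symbol and direction now drawn. If a step in state $q$ is assigned to it, then its target leads to $q$ or $q'$ within $D$ steps using only previously drawn instructions. As long as those instructions are consistent with the property of Lemma~\ref{preimage}, at most $2B$ of the $N$ targets do so. By the Chernoff bound, outside an event of probability $n^{-\omega(1)}$, every state therefore occurs in at most $1+4BDT/N\le m^{0.21}<\rho s$ steps.

Likewise, each symbol is drawn at most $2T/m$ times, and occurs in at most $6TD/s$ background cells within distance $TD$. No entry is used more than $m^{0.21}$ times. So each symbol is read at most
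\[
\#F+6TD/s+2Tm^{0.21}/m<\rho N
\]
times.

\medskip\noindent\emph{Part 2: fresh steps spread out.}
Put $L_1=W^2\lceil\log n\rceil$ and $L=L_1\kappa D\lceil\log n\rceil^2$. Let $J$ be an interval of $3W$ cells. A \emph{batch in $J$} is a set of at most $L$ consecutive members of the sequence of fresh steps made at cells of $J$. The number of pairs of a reachable $J$ and a starting index in this sequence is less than $n^3$. We claim that, with probability $1-n^{-\omega(1)}$:
\begin{quote}
$(*)$ Between the first and last steps of any batch of size $L$ in any $J$, every cell of $J$ is visited at least $(\kappa+2)D$ times.
\end{quote}
Before $\theta$, the step following a fresh step is old with probability at most $\rho$. Indeed, its state is uniform, and by (d) its symbol has been read in at most $\rho N$ states. The directions of fresh steps are independent fair bits, and a simple random walk of $L_1$ steps started in $J$ covers $J$ with probability $1-o(1)$. Hence, given the past, the probability that the $L_1$ steps beginning at a fresh step in $J$ are completed without covering $J$ is at most $\rho L_1+o(1)<1/2$. Begin such a trial at every $L_1$th member of the batch. The trials do not overlap, so the Chernoff bound gives $(*)$.

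\medskip\noindent\emph{Part 3: repetitions rarely begin.}
Call a step \emph{single} if no other step, earlier or later, uses its entry, and \emph{repeated} otherwise. Single steps are fresh. We consider three kinds of random variables, each with a \emph{consumer}:
\begin{itemize}
\item[(1)] the target drawn at a fresh step, consumed by the next step;
\item[(2)] the symbol drawn at a fresh step, consumed by the next step at that cell;
\item[(3)] the background symbol of a cell, consumed by the first step at that cell.
\end{itemize}
A variable is \emph{unlucky} if its consumer exists and is repeated and, for kinds (1) and (2), the step that drew it is single. We claim that, with probability at least $1-n^{-390}$:
\begin{quote}
$(**)$ Every batch draws fewer than $\kappa$ unlucky targets and fewer than $\kappa$ unlucky symbols, and every $J$ has fewer than $\kappa$ unlucky background symbols.
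\end{quote}

Fix $J$. Take the draws from two independent sequences, one for the fresh steps in $J$ and one for the rest. Fix $\kappa$ variables of one kind, specified by their indices in the first sequence or by their cells. They are coordinates of a product space, and we fix all other coordinates.

Suppose first that they are symbols, ranging over a set of size $M\ge s$, and that all are unlucky. Call their consumers \emph{marked}. No unmarked step reads one of these variables, since the entry of a single step is never used again. Partition the marked steps into classes according to the entry used. If an unmarked step also uses the entry of a class, record the number $j$ such that the first such step is the $j$th step made in the state of that entry. By (d), $j\le2\rho M$. Any other class has at least two members, and for it we record the symbol read.

The partition and the records determine the $\kappa$ variables. To see this, simulate the run with placeholders for them. States, head positions, and the symbols read by unmarked steps are known as the simulation proceeds. We can also decide whether the current step uses the same entry as an earlier one. For two unmarked steps this is seen directly, and for two marked steps it is given by the partition. An unmarked step uses the entry of a class exactly when the class has a recorded number $j$, and the step is in the state of the class, is no earlier than the $j$th step in that state, and reads the same symbol as that $j$th step. So we always know whether to take a new draw or to repeat an instruction. By time $\theta$, every placeholder has been identified with a known symbol.

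There are at most $(2\kappa)^\kappa$ choices of the partition and the types of the records. A class of size $i$ contributes to the probability a factor of at most $2\rho M^{1-i}$ or, when $i\ge2$, $M^{1-i}$. As $1/M\le2\rho\le1$, both are at most $(2\rho)^{i/2}$. Thus all $\kappa$ variables are unlucky with probability at most $(2\kappa\sqrt{2\rho})^\kappa$. For targets the same argument applies, with states and symbols interchanged and $M=N$.

Summing over intervals, batches, kinds and choices of variables, we find that $(**)$ fails with probability at most
\[
3n^3\bigl(2\kappa L\sqrt{2\rho}\bigr)^\kappa\le3n^3m^{-\kappa/5}\le3n^{-397}.
\]

\medskip\noindent\emph{Part 4: conclusion.}
Assume $(*)$ and $(**)$, and suppose that (c) holds at $\theta$ while (b) does not. A \emph{block} is a sequence of consecutive repeated steps. The last $D$ steps form a block that visits more than $W$ cells. Let $t$ be the first time at which a block has visited $W$ cells, and ignore all steps after $t$ (without changing which steps are repeated). Every block now visits at most $W$ cells and so, by the failure of (b), has fewer than $D$ steps. Let $J_0$ be the $W$ cells of the block ending at $t$, and extend $J_0$ by $W$ cells on each side to get $J$. Let $P$ be the batch of the last $L$ fresh steps in $J$, or of all of them if there are fewer.

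The last visit to each cell $i\in J_0\setminus F$ is repeated. So either no single step is made at $i$, and its background symbol is unlucky, or the last single step at $i$ draws an unlucky symbol. Since $W>2\kappa+\#F$, $(**)$ provides a cell $i\in J_0$ whose last single step exists and precedes $P$. In particular $\#P=L$.

By $(*)$, cell $i$ is visited at least $(\kappa+2)D$ times during $P$, always by repeated steps. These visits lie in at least $\kappa+2$ maximal blocks. Each of these blocks after the first is immediately preceded by a single step, made during $P$ within distance $W$ of $i$. That step belongs to $P$, and its target is unlucky. This contradicts $(**)$.
\end{proof}

\section{Reconstruction of the table}\label{reconstruction}

A table is \emph{generic} if it has the properties in Lemmas~\ref{paths}--\ref{apart} below.

\begin{theorem}\label{decode}
A random table is generic with probability $1-o(1)$. For any background, at most $N!\,n^{6m^{0.8}}$ safe devices that have a generic table and satisfy \eqref{exits} share the same outcome.\qed
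\end{theorem}

Given $X$, call an entry \emph{forward} if it is a port, or a right-moving entry in $(Q\times A)\setminus X$. Let $b_\sigma$ be the symbol written by an entry $\sigma$. Write $\delta(q,w)=q'$ if, starting in $q$ on the first letter of the word $w$, the table crosses $w$ by forward entries and arrives in $q'$.

Each of the following lemmas holds with probability $1-o(1)$. The first two hold simultaneously for all $X$ with $\#X\le2m^{0.8}$. The proofs are in Appendix~\ref{appB}.

\begin{lemma}\label{paths}
Every $q\in Q$ has at least $m/3$ forward entries. For $A'\in\{A,A_1\}$, either direction, and all $q,q'\in Q$, at least $(\#A'/2)^\ell/(2N)$ words of length $\ell$ over $A'$ lead from $q$ to $q'$ by entries outside $X$ that all move in that direction.\qed
\end{lemma}

\begin{lemma}\label{straight}
Let $q\in Q$.
\begin{enumerate}
\item For all $t\in Q$ and $w\in A\cup A^2$, the expression $\delta(t,b_\sigma w)$ takes at least $m/200$ values as $\sigma$ ranges over the forward entries in $Q\times A$ with target $q$.
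\item For all symbols $b\ne b'$, some left-moving entry $(q,a)\notin X$ has a target $t$ and writes a symbol $d$ such that $\delta(t,bd)$ and $\delta(t,b'd)$ are defined and different.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{apart}
The following hold with absolute implied constants.
\begin{enumerate}
\item Let $q\ne q'$ be ordinary states, and let $g,g'$ be words of length at most $\ell+4$. For $a\in A$ and $v\in A^\ell$, consider the runs from $q$ on $gav0$ and from $q'$ on $g'av0$, with the head on $a$. Let $\varphi(a)$ be the fraction of $v$ for which both runs use an entry with target $\beta$ within $D$ steps, before leaving their words. Then $\varphi(a)<n^{-1.1}$ for all but $O(1)$ symbols $a$.
\item For $t\in Q$ and $d\in A$, let $\Psi(t,d)$ be the set of states in which a run from $t$ on the first letter of a word $bd$, for some $b\in A$, first leaves that word, doing so on the right and within $D$ steps. Then $\#(\Psi(t,d)\cap\Psi(t',d'))=O(1)$ whenever $(t,d)\ne(t',d')$.\qed
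\end{enumerate}
\end{lemma}

\subsection{The proof of Theorem~\ref{decode}}

\begin{proof}
There are at most $n^{6m^{0.8}}$ choices for $X$ together with the table's instructions on $X$. Fix them, and fix the outcome.

An \emph{input} $u$ of length $i$ is a port followed by $i-1$ symbols. Execute it on the cells $0,\dots,i-1$ until it meets an exit or leaves these cells. Say that $u$ is \emph{accepted} if it ends at the exit $(\beta,0)$. Let $\res(u)$ be the state in which it leaves on the right, and put $\res(u)=\bot$ if it does not do so.

\medskip\noindent\emph{Part 1: accepted inputs.}
An input of length at most $2\ell+6$ is accepted if and only if every experiment extending it has answer $1$. Indeed, suppose that it leaves its cells on either side. By Lemma~\ref{paths} we can fill the next $\ell$ cells on that side so that it moves straight on to $\beta$, and put the symbol $1$ in the following cell. This experiment has answer $0$. The other cases are immediate. So the outcome determines which of these inputs are accepted.

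\medskip\noindent\emph{Part 2: states.}
Let $u,u'$ have length at most $\ell+4$. We claim that $\res(u)=\res(u')\ne\bot$ if and only if neither input is accepted and, for at least $m/3$ symbols $a$, both $uav0$ and $u'av0$ are accepted for a fraction at least $n^{-1.1}$ of the words $v\in A^\ell$.

If both results are $q$, take the symbols $a$ with $(q,a)$ forward and the words $v$ with $\delta(q,av)=\beta$. There are enough of them by Lemma~\ref{paths}, since $2^\ell=n^{o(1)}$. Conversely, an unaccepted input with an accepted extension must leave on the right. From then on the extension makes a confined run, which meets its exit within $D$ steps by \eqref{exits}. For $a\ne0$ the first step of this run is not $(\beta,0)$, so the run uses an entry with target $\beta$. Thus Lemma~\ref{apart}(i) excludes $\res(u)\ne\res(u')$.

Consequently the outcome determines $\res$ on inputs of length at most $\ell+4$, up to at most $N!$ ways of naming the states. Fix the naming. It remains to show that the table is now determined.

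\medskip\noindent\emph{Part 3: directions and forward targets.}
Call an input \emph{forward} if it uses only forward entries. By Lemma~\ref{paths}, every state is the result of a forward input of length $\ell+1$. Hence every forward entry in $Q\times A$ ends some forward input of length $\ell+2$.

Let $(q,a)\in(Q\times A)\setminus X$, and let $u$ range over the inputs of length $\ell+2$ with $\res(u)=q$. If $(q,a)$ moves right, then $\res(ua)$ is always its target. Suppose that it moves left, writing $d$ and entering $t$. If $u$ is forward and ends with the entry $\sigma$, then $\res(ua)=\delta(t,b_\sigma d)$ whenever the latter is defined. So $\res(ua)$ is not constant, by Lemma~\ref{straight}(i). The target of a port is its own result. Thus we know all directions and the targets of all forward entries, and therefore we know $\delta$.

\medskip\noindent\emph{Part 4: behavior on two cells.}
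Let $\tau$ be a forward entry with target $q$, and let $(q,a)\notin X$ move left, writing $d$ and entering $t$. Follow the run from $t$ on the first letter of $b_\tau d$ until it meets $X$ or leaves the two cells. By \eqref{exits} this takes at most $D$ steps. Let $\psi(\tau,a)$ be the state in which it leaves on the right, or $\bot$ if it does not.

We can determine $\psi(\tau,a)$. If $\tau$ is a port, it equals $\res(\tau a)$. Otherwise consider $\res(ua)$ for all forward inputs $u$ of length $\ell+3$ that end with $\tau$. If the run on two cells meets $X$ or leaves on the right, all these values equal $\psi(\tau,a)$. If it leaves on the left, in state $t'$ with the word $w$ in the two cells, they include every defined value $\delta(t',b_\sigma w)$ with $\sigma\in Q\times A$ a forward entry into the state of $\tau$. By Lemma~\ref{straight}(i) they are then not all equal.

\medskip\noindent\emph{Part 5: the remaining instructions.}
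For $(q,a)$ as in Part~4, let $Y$ be the known set of states $\psi(\tau,a)$, where $\tau$ varies. Then $Y\subset\Psi(t,d)$. Suppose that a second device with the same data has $(t',d')$ in place of $(t,d)$. Lemma~\ref{straight}(i), applied to that device, shows that $Y$ contains at least $m/200$ states of the form $\delta(t',bd')$. The two devices have the same $\delta$, so these states lie in the set $\Psi(t',d')$ of the first table. By Lemma~\ref{apart}(ii), $(t',d')=(t,d)$. So all left-moving instructions are determined.

Finally, suppose that a forward entry $\tau$ with target $q$ writes $b$ in one device and $b'\ne b$ in the other. The entry $(q,a)$ given by Lemma~\ref{straight}(ii) yields different values of $\psi(\tau,a)$ in the two devices, contrary to Part~4.
\end{proof}

\appendix

\section{The proofs of Lemmas~\ref{confined} and~\ref{preimage}}\label{appA}

In both appendices we expose instructions one at a time along runs. Some states, including the starting states, are \emph{named} at the outset. A state is \emph{seen} if it is named or is the target of an exposed entry. An exposure is a \emph{collision} if its target has already been seen. If there are at most $h$ named states and exposures in total, then
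\begin{equation}\label{coll}
\Pr[\text{at least $j$ collisions}]\le(h^2/N)^j.
\end{equation}
Regard an entry as an edge from its state to its target. The exposed entries that are not collisions form a forest whose roots are the named states.

\begin{proof}[Proof of Lemma~\ref{confined}]
Put $K=13000$, $D_0=W^2\lceil\log n\rceil^2$ and $D_1=K(D_0+1)$. A confined run starts from one of at most $NWm^W\le n^{12002}$ configurations of a window of $W$ cells. Follow one of them until it leaves the window or has exposed $D_1$ entries. By \eqref{coll}, $K$ collisions have probability at most $n^{-12900}$.

If $D_1$ entries are exposed with fewer than $K$ collisions, then $D_0$ successive exposures are free of collisions. Each of these leads to an unseen state, so they are consecutive steps, and their directions form a walk that stays in $W$ cells. This has probability at most $D_1e^{-cD_0/W^2}=n^{-\omega(1)}$, for an absolute $c>0$. We may therefore assume that every confined run uses fewer than $D_1$ entries and has fewer than $K$ collisions.

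A run is \emph{closed} if its last target is its first state. Its entries then form a strongly connected graph. If this graph has $e$ edges and $v$ vertices, the number of collisions is its \emph{rank} $e-v+1$. A proper strongly connected subgraph has smaller rank.

Put $R=4WD_1$ and $D=R^{K+2}$. A confined run of $x\ge R$ steps has a segment of at least $x/(2W)$ steps containing no first visit to a cell. Some state occurs at least $x/(2WD_1)$ times in this segment. So the run contains a closed run of at least $x/R$ steps which reads only symbols written during the original run.

Starting with a confined run of $D$ steps and applying this $K$ times, we get nested closed runs with ranks in $\{1,\dots,K-1\}$. Two consecutive ones have the same graph. The inner one has at least $R^2$ steps and is \emph{self-contained}: every symbol it reads was written by an entry that it also uses.

Self-contained confined closed runs of rank at least $2$ are unlikely to exist. Specify the starting state, the head position, and for each visited cell the position, in the order of exposure, of the entry that wrote its initial symbol. If $j$ different positions occur, there are $m^j$ choices for these symbols. The corresponding draws write these symbols with probability $m^{-j}$, independently of the sequence of targets. By \eqref{coll} the total probability is at most
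\[
NW(D_1+1)^W\bigl((D_1+1)^2/N\bigr)^2=o(1),
\]
because $(D_1+1)^W\le m^{W/10^5}\le n^{0.12}$.

In rank $1$ the graph is a simple cycle, of length $i<D_1$. The run goes round it more than $W$ times, so a round has displacement zero. Each entry of the cycle must then write the symbol read at the next visit to the same cell. Hence the states, the symbols read and the directions determine all its instructions. The expected number of such cycles of length $i$ is at most $(2Nm)^i(2Nm)^{-i}=1$. With probability $1-o(1)$ there are at most $D_1\log n$ of them in all. Let $X_1$ contain one entry from each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{preimage}]
Fix $q$ and the $2D+1$ relevant cells, and let $Y$ be the number of starting states that lead to $q$. Put $j=D\lceil\log n\rceil^2$ and $h=j(D+1)+1$. Name $q$, and suppose that fewer than $j$ runs have been exposed, so that at most $h$ states are seen. A run from an unseen state can first reach one of these states only by a new exposure, which has probability at most $Dh/N$. Summing over starting states, one run at a time, gives $\E Y^j\le(h+Dh)^j$. With $B=2h(D+1)$ we get $\Pr[Y>B]\le2^{-j}$, which allows a union bound over the $Nm^{2D+1}$ choices.
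\end{proof}

\section{The proofs of Lemmas~\ref{paths}--\ref{apart}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{paths}]
Fix $A'$ and a direction. Put $d=\#A'/2$ and $\eta=m^{-0.05}$. Let $G(q,q')$ count the entries in $\{q\}\times A'$ with that direction and target $q'$. Then $\E G=d\Pi$, where all elements of $\Pi$ are $1/N$. By the Chernoff bound, with probability $1-o(1)$ all row and column sums of $G$ are within $\eta d/2$ of $d$.

We use the matrix Bernstein inequality \cite[Theorem~1.6]{Tr12}. If $Y_i$ are independent centered $N\times N$ matrices with $\|Y_i\|\le r$, and both $\|\sum\E Y_iY_i^{\mathsf T}\|$ and $\|\sum\E Y_i^{\mathsf T}Y_i\|$ are at most $v$, then
\[
\Pr\Bigl[\bigl\|\textstyle\sum Y_i\bigr\|\ge x\Bigr]\le2N\exp\bigl(-x^2/(2v+2rx/3)\bigr).
\]
With one summand for each entry, $r=2$ and $v=d$, it gives $\|G-d\Pi\|\le\eta d/2$ with probability $1-o(1)$.

Deleting $X$ changes the sums and the norm by at most $\#X\le\eta d/2$. Let $P$ be the resulting matrix divided by $d$. Its row and column sums lie in $[1-\eta,1+\eta]$, which proves the first assertion, and $\|P-\Pi\|\le\eta$.

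Let $x_i$ be row $q$ of $P^i$, and let $u=(1/N,\dots,1/N)$. For $i\le\ell$ the sum $s_i$ of the elements of $x_i$ is $1+o(1)$, and $\|x_{i+1}-s_iu\|_2\le\eta\|x_i\|_2$. Hence $\|x_i\|_2\le\eta^i+2/\sqrt N$. Since $\eta^{10\lambda}\le1/\sqrt N$, we obtain $\|x_{\ell/2}-u\|_2=o(1/\sqrt N)$. The same holds for column $q'$ of $P^{\ell/2}$. So $P^\ell(q,q')=(1+o(1))/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{straight}]
(i) Name $t$. For each $b\in A$ in turn, expose the run from $t$ across $bw$, abandoning it at a left move or a collision. Only $O(m)=o(N)$ states are ever seen, so each trial succeeds with conditional probability at least $1/9$. Outside an event of probability exponentially small in $m$, the set $Y$ of successful symbols has size at least $m/10$. The successful runs have disjoint sets of entries and different final states.

Now expose $\lceil Nm/2\rceil$ other entries of $Q\times A$, collecting right-moving ones with target $q$ that write different symbols of $Y$. While fewer than $\#Y/2$ have been collected, each exposure succeeds with probability at least $\#Y/(4Nm)$. By the Chernoff bound we collect at least $m/100$, again with exponentially small failure probability. Each member of $X$ spoils at most one of them or its run.

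(ii) Name $q$. For each $a$ in turn, expose $(q,a)$ and then the four entries of the two required runs, abandoning the trial at a wrong direction or a collision. Each trial succeeds with conditional probability at least $1/33$. So at least $m/40$ succeed, with exponentially small failure probability. They use disjoint sets of entries, so one of them avoids $X$.

In both parts, take a union bound over the polynomially many cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{apart}]
Let $j$ be a large constant. In each part we expose $2j$ runs of at most $D$ steps, beginning with their first entries, so \eqref{coll} applies with a small $h$. The \emph{branch} of a first entry $e$ consists of $e$ and the exposed entries of the states below $e$ in the forest. Different first entries have disjoint branches. The first collision used by a run, if there is one, lies in the branch of its first entry.

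(i) Name $q,q',\beta$. Fix different symbols $a_1,\dots,a_j$ and any words $v_1,\dots,v_j$. The $2j$ runs have different first entries. If each uses an entry with target $\beta$, then each branch contains a collision. Averaging over the $v_i$ gives $\E\prod_i\varphi(a_i)\le(h^2/N)^{2j}$. By Markov's inequality, the probability that some $j$ symbols all have $\varphi\ge n^{-1.1}$ is at most
\[
(mn^{1.1}h^4/N^2)^j\le n^{-j/2}.
\]
This allows a union bound over the $n^{O(1)}$ choices of $q,q',g,g'$.

(ii) Each symbol $b$ contributes at most one state to each of the two sets. So if they have $3j$ common states, we can choose pairs $(b_i,b'_i)$, $1\le i\le j$, such that the sets $\{b_i,b'_i\}$ are disjoint and the runs from $t$ on $b_id$ and from $t'$ on $b'_id'$ leave on the right in the same state.

Name $t$ and $t'$. The two runs of a pair are different paths. Indeed, if their first entries coincide, that entry moves right and $d\ne d'$, so their second entries differ. Two different paths from roots to the same state cannot both lie in the forest. Hence each pair has a collision in one of its own branches. The total probability is at most $(Nm)^2m^{2j}(h^2/N)^j$, which is $o(1)$ because $m\le n^{1/3}$.
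\end{proof}

\end{document}
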